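\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Spectral asymptotics, Euler characteristic and singularities]{Spectral asymptotics detect neither the Euler characteristic nor orbifold singularities}
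\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two closed connected manifolds of the same dimension $n\geq 3$ carry smooth metrics whose Laplacians on functions have the same heat invariants in all orders. The metrics can also be chosen to share any given number of initial eigenvalues. The same holds for locally orientable orbifolds, and we determine when it holds for $n=2$. After multiplying by a suitable product of round $2$-spheres, corresponding eigenvalues differ by $O(\lambda_j^{-A})$, where $A$ is as large as we please. This answers in the negative the asymptotic form of the questions whether one can hear the Euler characteristic of a connected manifold, or the presence of singularities in a connected orbifold. The questions for exact isospectrality are not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

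\section{Introduction}

Minakshisundaram and Pleijel \cite{MP} showed that the eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$ of the Laplacian on a closed connected Riemannian $n$-manifold satisfy
\[
\sum_j e^{-t\lambda_j}\sim(4\pi t)^{-n/2}(a_0+a_1t+a_2t^2+\cdots),\qquad t\to0^+.
\]
The \emph{heat invariants} $a_k$ are integrals of local expressions in the curvature, so they behave additively when a Riemannian manifold is cut into pieces. McKean and Singer \cite{MS} used them to read off the Euler characteristic of a surface from its spectrum. In higher dimensions the Euler characteristic can be recovered from the spectra on differential forms of all degrees, but it is not known whether functions suffice.

The expansion was extended to orbifolds by Donnelly \cite{Don} and by Dryden, Gordon, Greenwald and Webb \cite{DGGW}. Since then it has been the main tool for distinguishing singular orbifolds from manifolds. It succeeds when some local group contains an orientation-reversing element \cite{DGGW,RS}, and when the two spaces have a common Riemannian cover \cite{GR}. The general case is the second part of the following question, see e.g.\ \cite[\S7]{BW}.

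\medskip
\noindent\textbf{Question.} \emph{Do isospectral closed connected manifolds have the same Euler characteristic? Can a closed connected orbifold with singular points be isospectral to a manifold?}
\medskip

We do not answer the Question as stated: none of the pairs constructed below is claimed to be isospectral. What we settle is its asymptotic form, where one is given all the heat invariants, finitely many eigenvalues exactly, and the remaining eigenvalues up to a prescribed negative power of their size.

We first determine what the full sequence of heat invariants says about a locally orientable orbifold. In dimension $n\geq3$ it says nothing beyond the dimension. More precisely, we show in Theorem~\ref{thm:heat} that for any two closed connected locally orientable $n$-orbifolds $X$ and $X'$, for instance any two closed connected manifolds, and for any $N$ and $\varepsilon>0$, there are smooth metrics $g$ and $g'$ such that
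\[
a_k(g)=a_k(g')\ \ (k\geq0),\qquad
\lambda_j(g)=\lambda_j(g')\ \ (j\leq N),\qquad
\Big|\frac{\lambda_j(g)}{\lambda_j(g')}-1\Big|<\varepsilon\ \ (j\geq1).
\]
In dimension $2$ the only obstruction is $a_1$, which is then a topological invariant. In particular, a connected orbifold of dimension at least $3$ has a metric with the heat invariants of a manifold \emph{if and only if} it is locally orientable. This is a converse to the results of \cite{DGGW,RS}.

Heat invariants only see averages over many eigenvalues. We next show that multiplying by a generic product $Y$ of $r$ round $2$-spheres converts an equality of heat invariants into an estimate for the individual eigenvalues (Theorem~\ref{thm:eigen}):
\[
\lambda_j(X\times Y)-\lambda_j(X'\times Y)=O\big(\lambda_j(X\times Y)^{1-r/20}\big).
\]
Since $\chi(Y)\neq0$, this operation preserves a difference of Euler characteristics, and it preserves the presence of singularities as well.

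Lastly, we give explicit locally symmetric examples of both phenomena.

\subsection{Related work}
Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues on any closed manifold of dimension at least $3$. Lohkamp \cite{Loh} prescribed the volume at the same time, and showed that finite parts of the spectrum do not control the heat invariants. Closest to Section~\ref{sec:metrics} is the work of van den Berg, Gilkey and Kirsten \cite{BGK}, who superpose infinitely many conformal perturbations to make the heat invariants grow arbitrarily fast. We use the same kind of perturbation, and the same leading terms from \cite{Gil,BGO}, to solve infinitely many equations exactly. For a fixed eigenvalue, the behavior under the collapse of a connected summand is due to Takahashi \cite{Tak}. The averaging over radii in Section~\ref{sec:eigen} goes back to Jarn\'ik's work on lattice points in almost all ellipsoids \cite{Jar}. Weyl remainders of products of spheres are studied in \cite{IW}.

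\subsection{Outline}
In Section~\ref{sec:heat} we recall the heat expansion of an orbifold and extend it to complex times. In Section~\ref{sec:metrics} we construct metrics with the same heat invariants. In Section~\ref{sec:eigen} we pass from heat invariants to individual eigenvalues. Section~\ref{sec:examples} contains the locally symmetric examples.

\section{Heat invariants of orbifolds}\label{sec:heat}

\subsection{Recollections on the heat expansion}
Orbifolds are effective and, unless stated otherwise, closed and connected. An orbifold is \emph{locally orientable} if its local groups preserve orientation. Every manifold is locally orientable. For a metric $g$ we write $\Delta\geq0$ for the Laplacian on functions, $\lambda_j(g)$ for its eigenvalues, and
\[
Z(z)=\sum_je^{-z\lambda_j}\quad(\re z>0),\qquad \mathcal N(\lambda)=\#\{j:\lambda_j\leq\lambda\}.
\]

In a locally orientable $n$-orbifold the fixed set of each element of a local group has even codimension. The expansion of \cite[Theorem 4.8]{DGGW} therefore takes the form
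\[
Z(t)\sim(4\pi t)^{-n/2}\sum_{k\geq0}a_k(g)t^k,\qquad a_k(g)=\int_Xu_k(g)\,d\!\vol_g+s_k(g).
\]
Here $s_k(g)$ depends only on the germ of $g$ along the singular set, and $s_0=0$. The $u_k$ are the same universal polynomials in the curvature and its covariant derivatives as for manifolds, and $u_k(\ell^2g)=\ell^{-2k}u_k(g)$. Writing $\tau$ for the scalar curvature, on a closed manifold one has
\[
a_0=\vol,\qquad a_1=\frac16\int\tau,\qquad a_2=\frac1{360}\int\big(5\tau^2-2|\Ric|^2+2|\Rm|^2\big).
\]
We also need the leading terms of the higher invariants.

\begin{thm}[\cite{Gil,BGO}]\label{thm:leading}
For $k\geq3$ there is a constant $c_k\neq0$ such that on every closed manifold
\[
a_k=c_k\int\Big((k^2-k-1)|\nabla^{k-2}\tau|^2+2|\nabla^{k-2}\Ric|^2+P_k\Big),
\]
where $P_k$ is a universal polynomial in the curvature and its covariant derivatives, all of whose terms have degree at least three.
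\end{thm}

\begin{rem}\label{rem:obstructions}
There are two known obstructions to the equality of heat expansions. If $X$ is not locally orientable, its expansion contains a nonzero term $t^{(j-n)/2}$ with $j$ odd \cite{RS}. If $X$ is a surface with cone points of orders $m_1,\dots,m_p$, then for every metric \cite[\S5]{DGGW}
\[
\frac{a_1}{4\pi}=c(X):=\frac{\chi(|X|)}6+\sum_i\frac{(m_i-1)^2}{12m_i},
\]
where $|X|$ is the underlying surface.
\end{rem}

We will repeatedly use the following consequence of the min-max principle:
\begin{equation}\label{eq:lipschitz}
e^{-2b}g\leq\tilde g\leq e^{2b}g\quad\Longrightarrow\quad e^{-(2n+2)b}\lambda_j(g)\leq\lambda_j(\tilde g)\leq e^{(2n+2)b}\lambda_j(g)\ \text{ for all }j.
\end{equation}

\subsection{The expansion at complex times}
In Section~\ref{sec:eigen} we will need the heat expansion close to the imaginary axis. Put $\omega(z)=\re(1/z)$, and note that $|z|\leq\omega(z)^{-1}$ for $\re z>0$.

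\begin{prop}\label{prop:complex}
Let $X$ be a locally orientable Riemannian $n$-orbifold. There is an $m$ such that, for every $L$ and all sufficiently large $K$,
\[
Z(z)=(4\pi z)^{-n/2}\sum_{k\leq K}a_kz^k+O\big(|z|^{-m}\omega(z)^{-L}\big)\qquad\text{for }\omega(z)\geq1.
\]
\end{prop}

\begin{proof}
We use the parametrix $H(z)$ of order $K$ from \cite[\S3]{DGGW}. Its kernel is a finite sum, over convex charts with local groups $G$, of the expressions
\[
\psi(x)\rho(y)\sum_{\gamma\in G}(4\pi z)^{-n/2}e^{-d(x,\gamma y)^2/4z}\sum_{k\leq K}u_k(x,\gamma y)z^k.
\]
Here the $u_k(x,y)$ solve the usual transport equations, the functions $\rho$ form a partition of unity, and $\psi$ is a cutoff which equals $1$ near the support of $\rho$. As $t\to0^+$, $H(t)$ tends strongly to the identity.

Let $R=(\partial_z+\Delta)H$. By the transport equations, each term of its kernel either carries the factor $z^{K-n/2}$, or contains a derivative of $\psi$ and so is supported where $d(x,\gamma y)$ is bounded below. Each derivative in $x$ costs at most a factor $|z|^{-1}$, and $(1+\Delta)^{-n}$ is of trace class. Hence, for $m=3n+2$ and some $c>0$, the trace norm satisfies
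\[
\|R(z)\|_1\leq C\|(1+\Delta)^nR(z)\|\leq C'|z|^{-m}\big(|z|^K+e^{-c\omega(z)}\big),\qquad |z|\leq1,\ \re z>0.
\]
Take $K\geq m$. Duhamel's formula
\[
H(z)-e^{-z\Delta}=z\int_0^1e^{-(1-s)z\Delta}R(sz)\,ds
\]
holds for real $z>0$, and thus for $\re z>0$ by analytic continuation. The exponential in the integral is a contraction, and $\omega(sz)=\omega(z)/s$. For $K\geq L$ and $\omega(z)\geq1$ it follows that $Z(z)-\Tr H(z)=O(|z|^{-m}\omega(z)^{-L})$.

The trace of $H(z)$ is a finite sum of terms
\[
z^{k-n/2}\int e^{-d(x,\gamma x)^2/4z}f(x)\,dx,
\]
with $f$ smooth and compactly supported in a chart. The phase $d(x,\gamma x)^2$ vanishes exactly on the fixed set of $\gamma$, and its Hessian is nondegenerate in the normal directions. By the Morse--Bott lemma it is locally of the form $|v|^2$, where $v$ ranges over a normal space of even dimension $2e$. Expand the amplitude in $v$ up to order $2L$. The monomials contribute multiples of $z^{e+i}$ with $i\geq0$ an integer. Since $|e^{-|v|^2/4z}|=e^{-\omega(z)|v|^2/4}$, the Taylor remainder and the region away from the fixed set contribute $O(\omega(z)^{-L})$.

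We have obtained an expansion of $Z(z)$ in the powers $z^{k-n/2}$ with the required error. Restricting to real $z$ identifies the coefficients for $k-n/2<L-m$, and the other terms are absorbed by the error.
\end{proof}

\section{The construction of metrics with the same heat invariants}\label{sec:metrics}

In this section we show that, for locally orientable orbifolds, the number $c(X)$ of Remark~\ref{rem:obstructions} is the only obstruction.

\begin{thm}\label{thm:heat}
Let $X$ and $X'$ be closed connected locally orientable orbifolds of the same dimension $n\geq2$. If $n=2$, assume that $c(X)=c(X')$. For every $N\geq1$ and $\varepsilon>0$ there are smooth metrics $g$ on $X$ and $g'$ on $X'$ such that
\begin{enumerate}
\item[(i)] $a_k(g)=a_k(g')$ for all $k\geq0$;
\item[(ii)] $\lambda_j(g)=\lambda_j(g')$ for $j\leq N$;
\item[(iii)] $|\lambda_j(g)/\lambda_j(g')-1|<\varepsilon$ for all $j\geq1$.
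\end{enumerate}
\end{thm}

\begin{exmp}
The theorem applies to $S^4$ and $\CP^2$, and to $S^3$ and its quotient by a rotation. It also applies to $S^2$ and a torus with eight cone points of order $2$, since both have $c=1/3$.
\end{exmp}

\subsection{The idea of the construction}
An oscillation of the metric with frequency $m$ and amplitude of order $m^{-k}$ changes $a_k$ by a definite amount. As $m\to\infty$, its effect on $a_0,\dots,a_{k-1}$ tends to zero, and so does its $C^{k-1}$-norm. We cannot choose the sign of the change, but we can choose whether to place the oscillation on $X$ or on $X'$. This provides one parameter for each equation in (i).

For (ii) and (iii), we shrink the topology of $X$ and of $X'$ into a small ball in a common sphere. Deformations of this sphere provide parameters for the volume and for the first $N$ eigenvalues. All the equations are then solved at once by the following form of the Poincar\'e--Miranda theorem.

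\begin{lemma}\label{lem:zero}
Let $J$ be a countable set and let $\Phi\colon[-1,1]^J\to\R^J$ be continuous for the product topologies. If $x_j\Phi_j(x)>0$ whenever $x_j=\pm1$, then $\Phi$ has a zero.
\end{lemma}

\begin{proof}
Let $p\colon\R\to[-1,1]$ be the nearest point map. By the Schauder--Tychonoff theorem, $x\mapsto(p(x_j-\Phi_j(x)))_j$ has a fixed point. The sign condition excludes $x_j=\pm1$ at this point, and hence $\Phi_j(x)=0$ for every $j$.
\end{proof}

\subsection{Parameters for the heat invariants}

\begin{notation}
Let $k_0=1$ if $n\geq3$ and $k_0=2$ if $n=2$. Fix a nonzero $\varphi\in C_c^\infty((0,1)^n)$ with $\int\varphi=0$, and extend it periodically to $\R^n$. For the flat metric $g_E$ on $\R^n/\Z^n$, put
\[
A_k(s)=a_k(e^{2s\varphi}g_E)-a_k(g_E).
\]
\end{notation}

\begin{lemma}\label{lem:quadratic}
For every $k\geq0$ we have $A_k(s)=q_ks^2+O(s^3)$, and $q_k\neq0$ for $k\geq k_0$.
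\end{lemma}

\begin{proof}
For $k=0$ the linear term vanishes because $\int\varphi=0$. For $k=1$, integration by parts gives
\[
6A_1(s)=(n-1)(n-2)s^2\int e^{(n-2)s\varphi}|d\varphi|^2.
\]
To first order in $s$, the curvature tensor is, up to sign, $s$ times the Kulkarni--Nomizu product of $\nabla^2\varphi$ and $g_E$. In particular $\tau=2(n-1)s\Delta\varphi+O(s^2)$. Put $I=\int(\Delta\varphi)^2=\int|\nabla^2\varphi|^2>0$. The coefficients of $s^2$ in $\int\tau^2$, $\int|\Ric|^2$ and $\int|\Rm|^2$ are $4(n-1)^2I$, $n(n-1)I$ and $4(n-1)I$. Thus $q_2=(n-1)(3n-2)I/60$. For $k\geq3$ the claim follows from Theorem~\ref{thm:leading}, since $\nabla^{k-2}\Delta\varphi$ is not identically zero.
\end{proof}

\begin{con}\label{con:oscillation}
Let $C\cong[0,\ell]^n$ be a flat cube in the regular part of a Riemannian orbifold. For an integer $m\geq1$ and $s\in\R$, the \emph{oscillation} of frequency $m$ and amplitude $s$ on $C$ is the smooth function $f$ which equals $s\varphi(mx/\ell)$ on $C$ and vanishes elsewhere. Cutting $C$ into $m^n$ cubes and rescaling, we see that multiplying the metric by $e^{2f}$ changes $a_i$ by
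\[
\ell^{n-2i}m^{2i}A_i(s).
\]
Now take $s=\sigma m^{-k}$ with $k\geq1$, and let $m\to\infty$. Uniformly for bounded $\sigma$, the change of $a_k$ tends to $\ell^{n-2k}q_k\sigma^2$, the change of $a_i$ tends to $0$ for $i<k$, and $\|f\|_{C^{k-1}}$ tends to $0$.
\end{con}

\begin{prop}\label{prop:parameters}
Let $g_\eta$ and $g'_\eta$ be $C^\infty$-continuous families of metrics on $X$ and $X'$, parametrized by a compact space. Suppose that they are flat and independent of $\eta$ on nonempty open sets $U$ and $U'$ of regular points. Let $b>0$. Then there are functions $f_\theta\in C_c^\infty(U)$ and $f'_\theta\in C_c^\infty(U')$, bounded by $b$ and depending $C^\infty$-continuously on $\theta\in\prod_{k\geq k_0}[-1,1]$, such that
\[
D_k(\eta,\theta)=a_k(e^{2f_\theta}g_\eta)-a_k(e^{2f'_\theta}g'_\eta)
\]
satisfies $\theta_kD_k(\eta,\theta)>0$ whenever $\theta_k=\pm1$.
\end{prop}

\begin{proof}
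Choose disjoint flat cubes $C_k$, $k\geq k_0$, in a compact subset of $U$, and likewise $C_k'$ in $U'$, where $C_k$ and $C'_k$ have the same side $\ell_k$. We will choose numbers $R_k>0$ and integers $m_k$ by induction. Given these, we associate to $\theta_k$ the oscillation of frequency $m_k$ and amplitude $R_k|\theta_k|^{1/2}m_k^{-k}$. We place it on $C_k$ if $\theta_k$ and $q_k$ have the same sign, and on $C_k'$ otherwise. Let $F_{ik}(\theta_k)$ be its contribution to $D_i$. This is a continuous function of $\theta_k$.

Suppose that the choices have been made for all indices less than $k$. Let $d_k(\eta)=a_k(g_\eta)-a_k(g'_\eta)$ and
\[
B_k=\max|d_k|+\sum_{k_0\leq j<k}\max|F_{kj}|.
\]
Define $R_k$ by $\ell_k^{n-2k}|q_k|R_k^2=B_k+3$. By Construction~\ref{con:oscillation}, we can choose $m_k$ so large that, for all $\theta_k$,
\[
|F_{kk}(\theta_k)-(B_k+3)\theta_k|\leq1,\qquad |F_{ik}(\theta_k)|\leq2^{-k}\quad\text{for }i<k,
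\]
and the oscillation has $C^{k-1}$-norm at most $2^{-k}b$.

Let $f_\theta$ and $f'_\theta$ be the sums of the oscillations placed on $X$ and on $X'$. These sums converge in every $C^p$-norm, uniformly in $\theta$. Since the cubes are disjoint and the heat invariants are local, $D_k=d_k+\sum_jF_{kj}(\theta_j)$. For $\theta_k=\pm1$ we obtain
\[
\theta_kD_k\geq(B_k+2)-B_k-\sum_{j>k}2^{-j}>0.\qedhere
\]
\end{proof}

\subsection{Parameters for the volume and the first eigenvalues}
For a metric $g$, write
\[
E(g)=(\vol(g),\lambda_1(g),\dots,\lambda_N(g))\in\R^{N+1}.
\]
We use the maximum norm on $\R^{N+1}$.

\begin{lemma}\label{lem:sphere}
There are a metric $h_0$ on $S^n$ and, for every sufficiently small $\kappa>0$, a $C^\infty$-continuous family of metrics $h_\eta$, $\eta\in[-1,1]^{N+1}$, such that
\[
E(h_\eta)=E(h_0)+\kappa\eta.
\]
These metrics are flat and agree with $h_0$ on fixed neighborhoods of the two poles, and they converge to $h_0$ uniformly as $\kappa\to0$.
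\end{lemma}

\begin{proof}
Take a rotationally symmetric metric $h_0=dr^2+w(r)^2g_{S^{n-1}}$ with $w\leq1$, which is flat near the poles and has $w=1$ on an open interval $J$ of length greater than $(N+2)\pi$. Test functions supported over $J$ show that $\lambda_{N+1}<1$. Functions orthogonal to the radial ones have Rayleigh quotient at least $n-1\geq1$. The eigenfunctions for $\lambda_1,\dots,\lambda_N$ are therefore radial. A radial eigenfunction is determined by its value at a pole, so these eigenvalues are simple. On $J$ the normalized eigenfunctions are $\psi_j=\alpha_j\cos(\sqrt{\lambda_j}\,r+\beta_j)$, with $\alpha_j\neq0$.

Replace $w$ by $e^vw$, where $v\in C_c^\infty(J)$. The derivative of the volume at $v=0$ is a nonzero multiple of $\int v\,dr$, and the derivative of $\lambda_j$ is
\[
(n-1)\int v\big((\psi_j')^2-\lambda_j\psi_j^2\big)\,d\!\vol=-(n-1)\alpha_j^2\lambda_j\int v\cos\big(2\sqrt{\lambda_j}\,r+2\beta_j\big)\,d\!\vol.
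\]
These $N+1$ functionals are linearly independent, because their frequencies are distinct. The lemma follows from the inverse function theorem on a suitable $(N+1)$-dimensional space of functions $v$.
\end{proof}

\begin{con}\label{con:sum}
Let $X^\circ$ be the complement of an open coordinate ball in the regular part of $X$. Inversion in the boundary of the ball identifies a collar of $\partial X^\circ$ with $\{1/2\leq|x|\leq1\}\subset\R^n$, the boundary being $|x|=1$. Fix a metric on $X^\circ$ which is Euclidean on this collar. For small $\delta>0$, remove from $(S^n,h_\eta)$ the flat ball $B_\delta$ about the north pole, and glue in $X^\circ$ with all lengths multiplied by $\delta$. This defines a smooth metric $h^\delta_{\eta,X}$ on $S^n\#X\cong X$.
\end{con}

The proof of the next lemma is deferred to Section~\ref{sec:collapse}.

\begin{lemma}\label{lem:collapse}
As $\delta\to0$, we have $\vol(h^\delta_{\eta,X})\to\vol(h_\eta)$ and $\lambda_j(h^\delta_{\eta,X})/\lambda_j(h_\eta)\to1$, uniformly in $\eta$ and in $j\geq1$.
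\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Choose $\beta>0$ with $e^{5\beta}<1+\varepsilon$. We call two metrics \emph{close} if, for every $j\geq1$, the logarithms of their $j$-th eigenvalues differ by at most $\beta$.

First fix $\kappa$ in Lemma~\ref{lem:sphere} such that every $h_\eta$ is close to $h_0$, using \eqref{eq:lipschitz}. Next put $g_\eta=h^\delta_{\eta,X}$ and $g'_\eta=h^\delta_{0,X'}$. By Lemma~\ref{lem:collapse} we can fix $\delta$ such that these metrics are close to $h_\eta$ and $h_0$, respectively, and
\[
|E(g_\eta)-E(h_\eta)|<\kappa/4,\qquad|E(g'_\eta)-E(h_0)|<\kappa/4.
\]
Finally, apply Proposition~\ref{prop:parameters} to flat neighborhoods of the south poles. By \eqref{eq:lipschitz}, we can take $b$ so small that the metrics $g=e^{2f_\theta}g_\eta$ and $g'=e^{2f'_\theta}g'_\eta$ are close to $g_\eta$ and $g'_\eta$, and that $E$ changes by less than $\kappa/4$ in each case. Then $g$ and $g'$ are joined by a chain of five pairs of close metrics, so (iii) holds for every $(\eta,\theta)$. Moreover,
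\[
|E(g)-E(g')-\kappa\eta|<\kappa.
\]
The continuous map
\[
\Phi(\eta,\theta)=\big(E(g)-E(g'),\ (D_k(\eta,\theta))_{k\geq k_0}\big)
\]
thus satisfies the hypothesis of Lemma~\ref{lem:zero}. At a zero of $\Phi$ we have (ii), and we have (i) for $k=0$ and for $k\geq k_0$. The remaining case $n=2$, $k=1$ holds by assumption.
\end{proof}

\subsection{Collapsing a connected summand}\label{sec:collapse}
We now prove Lemma~\ref{lem:collapse}. The point is the uniformity in $j$.

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
The statement about volumes is clear. The metrics $h^\delta_{\eta,X}$ and $h^\delta_{\eta',X}$ are bi-Lipschitz equivalent, with a constant which is independent of $\delta$ and tends to $1$ as $\eta'\to\eta$. By \eqref{eq:lipschitz} and compactness, it suffices to treat a single $\eta$. We write $h=h_\eta$ and $h^\delta=h^\delta_{\eta,X}$.

There is a linear extension operator from $H^1(B_2\setminus B_1)$ to $H^1(B_2)$ which increases the Dirichlet integral by at most a constant factor: apply any bounded extension operator after subtracting the mean, and then add the mean back. Rescaling gives such an operator for $B_{2\delta}\setminus B_\delta$, with the same constant. For $f\in H^1(X,h^\delta)$, let $Tf\in H^1(S^n)$ be the resulting extension of $f|_{S^n\setminus B_\delta}$. Similarly, rescaling the Poincar\'e inequality on $X^\circ\cup(B_2\setminus B_1)$ gives
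\begin{equation}\label{eq:poincare}
\int_{\delta X^\circ}f^2\leq C\Big(\delta^2\int_X|df|^2+\int_{B_{2\delta}\setminus B_\delta}f^2\Big).
\end{equation}

We first fix $j$. Functions vanishing near the north pole are dense in $H^1(S^n)$, since $n\geq2$. Hence $\limsup\lambda_j(h^\delta)\leq\lambda_j(h)$. Conversely, let $f_0,\dots,f_j$ be the first orthonormal eigenfunctions of $h^\delta$. The functions $Tf_i$ are bounded in $H^1(S^n)$, so any sequence $\delta\to0$ has a subsequence along which they converge weakly in $H^1$ and strongly in $L^2$. By \eqref{eq:poincare}, the integrals of $f_i^2$ over $\delta X^\circ$ tend to zero, so the limits are orthonormal. By lower semicontinuity of the Dirichlet integral away from the pole, the Rayleigh quotient on their span is at most the lower limit of $\lambda_j(h^\delta)$ along the subsequence. It follows that $\lambda_j(h^\delta)\to\lambda_j(h)$.

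For large $j$ we use Dirichlet--Neumann bracketing. Let $B_\rho$ be a flat ball about the pole, let $\delta<\rho/2$, and cut $X$ into $\Omega=S^n\setminus B_\rho$, the annulus $B_\rho\setminus B_\delta$, and $\delta X^\circ$. The Neumann counting functions of the last two pieces are at most $C(1+\rho^n\lambda^{n/2})$, with $C$ independent of $\delta$ and $\rho$. For the annulus this follows by comparison with $B_\rho$, using the extension operator. For $\delta X^\circ$ it follows by rescaling from the Weyl bound on the double of $X^\circ$. Thus
\[
\mathcal N^{\mathrm{Dir}}_\Omega(\lambda)\leq\mathcal N_{h^\delta}(\lambda)\leq\mathcal N^{\mathrm{Neu}}_\Omega(\lambda)+2C(1+\rho^n\lambda^{n/2}).
\]
Let $\mathcal N_h(\lambda)\sim v\lambda^{n/2}$ be Weyl's law for $h$, and let $\epsilon>0$. Choosing $\rho$ small and applying Weyl's law on $\Omega$, we find $\lambda_*$ such that
\[
|\mathcal N_{h^\delta}(\lambda)-v\lambda^{n/2}|\leq\epsilon\lambda^{n/2}\qquad\text{for all }\lambda\geq\lambda_*\text{ and }\delta<\rho/2.
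\]
Consequently $\lambda_j(h^\delta)/\lambda_j(h)=1+O(\epsilon)$ for all $j$ beyond a bound which does not depend on $\delta$. The finitely many other $j$ were treated above.
\end{proof}

\section{Comparing individual eigenvalues}\label{sec:eigen}

\begin{notation}
We write $S^p(\alpha)$ for the round $p$-sphere of sectional curvature $\alpha$. For $\alpha=(\alpha_1,\dots,\alpha_r)\in[1,2]^r$, put $Y_\alpha=S^2(\alpha_1)\times\cdots\times S^2(\alpha_r)$.
\end{notation}

\begin{thm}\label{thm:eigen}
For every $r\geq1$, almost every $\alpha\in[1,2]^r$ has the following property. Let $X$ and $X'$ be locally orientable Riemannian orbifolds of the same dimension, and let $\lambda_j$ and $\lambda'_j$ be the eigenvalues of $X\times Y_\alpha$ and $X'\times Y_\alpha$. If $a_k(X)=a_k(X')$ for $0\leq k\leq K$, then
\[
\lambda_j-\lambda'_j=O\big(\lambda_j^{1-r/20}+\lambda_j^{-K}\big)\qquad\text{as }j\to\infty.
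\]
\end{thm}

We have not tried to optimize the constant $20$. Before giving the proof, we record the consequence for the Question of the introduction.

\begin{cor}\label{cor:main}
Let $A,N\geq1$ be integers and let $\varepsilon>0$. There are closed simply connected Riemannian manifolds $M$ and $M'$ with $\chi(M)\neq\chi(M')$ which satisfy \textup{(i)--(iii)} of Theorem~\ref{thm:heat} and
\[
\lambda_j(M)-\lambda_j(M')=O\big(\lambda_j(M)^{-A}\big).
\]
These four spectral properties also hold for a pair consisting of a connected manifold and a connected orbifold with nonempty singular set.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:heat} to $S^4$ and $\CP^2$, or to $S^3$ and its quotient by a rotation of order $2$. Multiply by $Y_\alpha$, where $r=20(A+1)$ and $\alpha$ is as in Theorem~\ref{thm:eigen}. Properties (i)--(iii) are preserved, because heat traces multiply and eigenvalues add. In the first case the Euler characteristics are $2\cdot2^r$ and $3\cdot2^r$.
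\end{proof}

\subsection{Averaging over the radii}
Let $e_k=k(k+1)$ and $\vartheta(z)=\sum_{k\geq0}(2k+1)e^{-e_kz}$, so that $Z_{Y_\alpha}(z)=\prod_i\vartheta(\alpha_iz)$.

\begin{lemma}\label{lem:average}
For almost every $\alpha\in[1,2]^r$, as $\Lambda$ runs through the powers of $2$,
\[
I(\Lambda,\alpha):=\int_{|y|>\Lambda^{-3/4}}\big|Z_{Y_\alpha}(\Lambda^{-1}+iy)\big|\,\frac{dy}{y^2}=O\big(\Lambda^{9r/10+1}\big).
\]
\end{lemma}

\begin{proof}
Let $z=\Lambda^{-1}+iy$ with $\Lambda\geq2$ and $|y|>\Lambda^{-3/4}$. Then
\[
\int_1^2|\vartheta(az)|^2\,da=\sum_{k,l}(2k+1)(2l+1)\int_1^2e^{-a((e_k+e_l)/\Lambda+iy(e_k-e_l))}\,da.
\]
The terms with $k=l$ contribute $O(\Lambda^{3/2})$. For $k\neq l$, put $s=k+l$. We have $|e_k-e_l|=|k-l|(s+1)$, $e_k+e_l\geq s^2/2$ and $(2k+1)(2l+1)\leq(s+1)^2$. These terms therefore contribute at most
\[
\frac2{|y|}\sum_{k\neq l}\frac{s+1}{|k-l|}\,e^{-s^2/2\Lambda}=O\Big(\frac{\Lambda\log\Lambda}{|y|}\Big)=O\big(\Lambda^{7/4}\log\Lambda\big).
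\]
By the Cauchy--Schwarz inequality, $\int_1^2|\vartheta(az)|\,da=O(\Lambda^{9/10})$ uniformly in $y$. Hence $\int I(\Lambda,\alpha)\,d\alpha=O(\Lambda^{9r/10+3/4})$. The sum of $\Lambda^{-9r/10-1}I(\Lambda,\alpha)$ over the powers of $2$ is thus integrable in $\alpha$, and so it is finite almost everywhere.
\end{proof}

\subsection{The counting function of the product}

\begin{prop}\label{prop:weyl}
Let $\alpha$ be as in Lemma~\ref{lem:average}, and let $X$ be a locally orientable Riemannian $n$-orbifold. Put $d=n/2+r$ and $b_k=(4\pi)^{-d}a_k(X\times Y_\alpha)$. Then
\[
\mathcal N_{X\times Y_\alpha}(\lambda)=W(\lambda)+O\big(\lambda^{d-r/20}\big),\qquad\text{where }\ W(\lambda)=\sum_{0\leq k\leq d}\frac{b_k\lambda^{d-k}}{\Gamma(d-k+1)}.
\]
\end{prop}

\begin{proof}
Let $Z$ and $\mathcal N$ refer to $X\times Y_\alpha$, and let $\Lambda$ be the power of $2$ with $\Lambda/2<\lambda\leq\Lambda$. Put $Z_0(z)=\sum_{0\leq k\leq d}b_kz^{k-d}$. Laplace inversion gives the absolutely convergent integral
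\[
\int_0^\lambda(\mathcal N-W)=\frac1{2\pi i}\int_{\re z=1/\Lambda}\big(Z(z)-Z_0(z)\big)e^{\lambda z}\,\frac{dz}{z^2},
\]
in which $|e^{\lambda z}|\leq e$. Write $z=\Lambda^{-1}+iy$.

For $|y|\leq\Lambda^{-3/4}$ we have $\omega(z)\geq\Lambda^{1/2}/2$ and $|z|^{-1}\leq\Lambda$. Proposition~\ref{prop:complex}, applied to $X\times Y_\alpha$ with $L=2m$, shows that $Z-Z_0=O(1)$. This range contributes $O(\Lambda)$.

For $|y|>\Lambda^{-3/4}$ we estimate the two terms separately. Since $|Z_X(z)|\leq Z_X(1/\Lambda)=O(\Lambda^{n/2})$, Lemma~\ref{lem:average} bounds the contribution of $Z$ by $O(\Lambda^{d+1-r/10})$. The contribution of $Z_0$ is $O(\Lambda^{3(d+1)/4})$, which is smaller because $d\geq r$. Altogether,
\[
\int_0^\lambda(\mathcal N-W)=O\big(\lambda^{d+1-r/10}\big).
\]
As $\mathcal N$ is monotone, $\mathcal N(\lambda)$ lies between its averages over $[\lambda-w,\lambda]$ and $[\lambda,\lambda+w]$. For $0<w\leq\lambda/2$ this gives
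\[
\mathcal N(\lambda)-W(\lambda)=O\big(\lambda^{d-1}w+\lambda^{d+1-r/10}w^{-1}\big),
\]
and we take $w=\lambda^{1-r/20}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Let $W$ and $\widetilde W$ be the functions of Proposition~\ref{prop:weyl} for $X$ and $X'$. Their leading coefficients are equal and positive, so $\lambda'_j/\lambda_j\to1$. By hypothesis, $W-\widetilde W=O(\lambda^{d-K-1})$. Since $\mathcal N(\lambda_j-0)\leq j\leq\mathcal N(\lambda_j)$, both $W(\lambda_j)$ and $\widetilde W(\lambda'_j)$ equal $j+O(\lambda_j^{d-r/20})$. Therefore
\[
W(\lambda_j)-W(\lambda'_j)=O\big(\lambda_j^{d-r/20}+\lambda_j^{d-K-1}\big).
\]
The derivative of $W$ is asymptotic to a positive multiple of $\lambda^{d-1}$, and the theorem follows from the mean value theorem.
\end{proof}

\section{Locally symmetric examples}\label{sec:examples}

The metrics of Section~\ref{sec:metrics} are not real analytic. In this section we exhibit both phenomena using only round spheres and flat tori.

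\subsection{Symmetric spaces with different Euler characteristics}

\begin{prop}
For every integer $K\geq1$ there are a product $M$ of round $2$-spheres, and a product $M'$ of round $2$-spheres and a flat $2$-torus, such that
\[
\lambda_j(M)-\lambda_j(M')=O\big(\lambda_j(M)^{-K}\big).
\]
Here $\chi(M)\neq0=\chi(M')$.
\end{prop}

\begin{proof}
For small $\epsilon>0$, the polynomial $x(x-1)\cdots(x-K)-(-1)^K\epsilon$ has $K+1$ positive roots $\beta_0,\dots,\beta_K$. By Newton's identities, $\sum_i\beta_i^k=\sum_{i=1}^Ki^k$ for $1\leq k\leq K$. Let
\[
X=\prod_{i=0}^KS^2(\beta_i),\qquad X'=T^2\times\prod_{i=1}^KS^2(i),
\]
where the area of the torus is chosen so that the volumes agree. The heat expansion of a closed surface of constant curvature $\beta\geq0$ is $(4\pi t)^{-1}\vol\cdot\,H(\beta t)$, for a universal formal power series $H$ with $H(0)=1$. Taking logarithms, we see that $a_k(X)=a_k(X')$ for $k\leq K$. Now apply Theorem~\ref{thm:eigen} with $r=20(K+1)$.
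\end{proof}

\subsection{A singular orbifold with the heat expansion of a symmetric space}
Let $h=\diag(1,1,1,1,-1,-1)$ and $\rho=\diag(1,1,-1,-1)$. The isometries $(h,\rho)$ and $(-h,-\rho)$ of $S^5\times S^3$ generate a group $G$ of order $4$. It does not act freely, since $(h,\rho)$ fixes $S^3\times S^1$.

\begin{prop}
Let
\[
M=S^5(9)\times S^5(9)\times S^3(1),\qquad \mathcal O=\big(S^5(18)\times S^3(1)\big)/G\times T^5,
\]
where $T^5$ is a flat torus such that $\vol(\mathcal O)=\vol(M)$. Then $Z_M(t)-Z_{\mathcal O}(t)=O(e^{-c/t})$ as $t\to0^+$, for some $c>0$.
\end{prop}

\begin{proof}
We write $\approx$ for equality up to such an error. By Poisson summation, $\frac12\sum_{x\in\Z}x^{2i}e^{-sx^2}$ is $\approx\frac{\sqrt\pi}2s^{-1/2}$, $\frac{\sqrt\pi}4s^{-3/2}$, $\frac{3\sqrt\pi}8s^{-5/2}$ for $i=0,1,2$, and the same sums with a factor $(-1)^x$ are $\approx0$. The traces of an orthogonal matrix $\gamma$ on the spaces of spherical harmonics have the generating function $(1-u^2)/\det(1-u\gamma)$.

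On $S^3(1)$ the eigenvalue $x^2-1$, $x\geq1$, has multiplicity $x^2$, and $\pm\rho$ has trace $(1-(-1)^x)/2$ on the eigenspace. With $F_3(s)=\frac{\sqrt\pi}4e^ss^{-3/2}$, we obtain
\[
\Tr e^{-s\Delta}\approx F_3(s),\qquad\Tr\big((\pm\rho)^*e^{-s\Delta}\big)\approx sF_3(s).
\]
On $S^5(1)$ the eigenvalue $x^2-4$, $x\geq2$, has multiplicity $x^2(x^2-1)/12$. The trace of $h$ is $\lfloor x^2/4\rfloor=x^2/4-(1-(-1)^x)/8$, and that of $-h$ is $(-1)^x$ times this. With $F_5(s)=\frac{\sqrt\pi}{32}e^{4s}s^{-5/2}$, the heat traces twisted by $1$, $h$ and $-h$ are
\[
\approx\Big(1-\frac{2s}3\Big)F_5(s),\qquad\approx(2s-2s^2)F_5(s),\qquad\approx2s^2F_5(s).
\]
The element $(-1,-1)\in G$ contributes $\approx0$. Averaging over $G$, with $s=18t$ on the first factor and $s=t$ on the second, we find that the heat trace of the quotient is
\[
\approx\tfrac14F_5(18t)F_3(t)\,\big(1-12t+36t^2\big).
\]
On the other hand, $Z_M(t)\approx F_5(9t)^2F_3(t)(1-6t)^2$. Both $Z_M(t)$ and $Z_{\mathcal O}(t)$ are therefore
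\[
\approx(4\pi t)^{-13/2}\vol(M)\,e^{73t}(1-6t)^2.\qedhere
\]
\end{proof}

\end{document}
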